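\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\bfM}{\mathbf M}
\newcommand{\bmu}{\mathbf u}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\zed}{\mathfrak z}
\newcommand{\lc}{\lesssim_{C_0}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of asymptotic stability of the vortex]{A short proof of asymptotic stability of the degree-one vortex in the abelian Yang-Mills-Higgs model}
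\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\"uhrmann, Palacios, Pusateri, Schlag, and Shahshahani recently proved that the self-dual degree-one vortex is asymptotically stable under small equivariant perturbations. We give a short proof of their theorem, starting from a subset of the spectral and linear inputs that they use. The gauge condition eliminates one of the two internal modes. A single constant-coefficient normal form removes the quadratic self-interaction of the radiation, up to localized terms. The remaining equation is controlled by $L^p$ decay and Kato smoothing, without weighted profile estimates, space-time resonance analysis, or transference. The argument also gives the exact constant in the damping law for the internal mode.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of \cite{LPPSS3}, the last paper in the series \cite{LPPSS1,LPPSS2,LPPSS3}. From the first two papers we take the spectrum of the linearized operator, one Fermi Golden Rule coefficient, and two linear estimates. These four facts, which \cite{LPPSS3} also imports, are stated in Proposition~\ref{prop:inputs} and are not reproved. The entire nonlinear argument is given here, and no result proved in \cite{LPPSS3} is used.

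\subsection{The abelian Yang-Mills-Higgs model}
At the self-dual coupling, the equations for a complex field $\phi$ and a real connection $A$ on $\R^{1+2}$ are
\begin{equation}\label{eq:YMH}
\mathbf D^\mu\mathbf D_\mu\phi+\tfrac12(1-|\phi|^2)\phi=0,\qquad
\nabla^\mu F_{\mu\nu}+\Im(\overline\phi\,\mathbf D_\nu\phi)=0,
\end{equation}
where $\mathbf D=\nabla-iA$, $F=dA$, and the signature is $(-,+,+)$. The degree-one vortex is the static solution $(e^{i\theta}U(r),a(r)\,d\theta)$ with
\[
U'=bU,\qquad a'=\tfrac r2(1-U^2),\qquad b:=\frac{1-a}{r},\qquad U(0)=a(0)=0,\quad U(\infty)=a(\infty)=1.
\]
The functions $e^{i\theta}U$ and $a/r^2$ are smooth on $\R^2$, we have $U>0$ for $r>0$, and $1-U$ and $1-a$ decay exponentially together with their derivatives \cite{JT}.

\subsection{Equivariant perturbations of the degree-one vortex}
We write
\[
\phi=e^{i\theta}(U+\alpha+i\beta),\qquad A=(a+r\zeta)\,d\theta-\mu\,dr+\eta\,dt,\qquad q:=(\alpha,\zeta,\beta,\mu),
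\]
where $q$ and $\eta$ are real functions of $(t,r)$. Set
\[
\cG\eta:=(0,0,U\eta,-\eta'),\qquad Rq:=(-\beta,0,\alpha,0),\qquad L_0:=\cG^*\cG=-\Delta+U^2 .
\]
Adjoints are taken in $L^2(r\,dr)$, with inner product $\jap{\cdot,\cdot}$. Stuart's gauge condition \cite{Stu} is
\begin{equation}\label{eq:gauge}
\cG^*q=U\beta+\mu'+\mu/r=0 .
\end{equation}
In this gauge \eqref{eq:YMH} becomes the following system for $q$ and the covariant momentum $p=(p_\alpha,p_\zeta,p_\beta,p_\mu)$:
\begin{equation}\label{eq:sys}
\begin{aligned}
\pt q&=p+\cG\eta+\eta Rq,\\
\pt p&=-\bfM q+Q(q)+C(q)+\eta Rp,\\
(L_0+U\alpha)\eta&=Rq\cdot p .
\end{aligned}
\end{equation}
The linearized operator is
\[
\bfM=\begin{pmatrix}\mathbf L&0\\0&\mathbf L\end{pmatrix},\qquad
\mathbf L=\begin{pmatrix}-\Delta+b^2-a'/r+U^2&-2U'\\-2U'&-\Delta+r^{-2}+U^2\end{pmatrix},
\]
and the nonlinearities are
\[
Q(q)=\begin{pmatrix}
-\frac32U\alpha^2+\frac12U\beta^2-2\mu\beta'+2b\alpha\zeta-U(\zeta^2+\mu^2)\\
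b(\alpha^2+\beta^2)-2U\alpha\zeta\\
-2U\alpha\beta+2\mu\alpha'+2b\zeta\beta\\
\beta\alpha'-\alpha\beta'-2U\alpha\mu\end{pmatrix},\quad
C(q)=-\begin{pmatrix}(\frac{\alpha^2+\beta^2}2+\zeta^2+\mu^2)\alpha\\(\alpha^2+\beta^2)\zeta\\(\frac{\alpha^2+\beta^2}2+\zeta^2+\mu^2)\beta\\(\alpha^2+\beta^2)\mu\end{pmatrix}.
\]
Eliminating $p$ from \eqref{eq:sys} gives exactly the second-order system of \cite[Subsection~1.4]{LPPSS3}, where $q$ and $\eta$ are called $\mathbf r$ and $\eta_0$.

\subsection{Spectral decomposition}
By \cite{LPPSS1}, the spectrum of $\bfM$ consists of $[1,\infty)$ and one eigenvalue $\lambda^2\approx0.7774$, with orthonormal eigenvectors
\[
Y_1=\lambda^{-1}(U\psi,-\psi',0,0),\qquad Y_2=\lambda^{-1}\cG\psi .
\]
Here $\psi$ is the normalized ground state of $L_0$, and $L_0\psi=\lambda^2\psi$. Let $P_c$ be the orthogonal projection onto $\{Y_1,Y_2\}^\perp$, and write
\[
q=z_1Y_1+z_2Y_2+\bmu,\qquad \bmu=P_cq,\qquad
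\zed:=\frac14\sum_{j=1,2}\bigl(z_j^2+\lambda^{-2}(\pt z_j)^2\bigr).
\]
The damping constant is
\begin{equation}\label{eq:gamma}
\gamma:=\frac{\pi}{2\lambda^2}\,\bigl\langle\delta(\sqrt\bfM-2\lambda)G,G\bigr\rangle,\qquad G:=P_cQ(Y_1).
\end{equation}
It is positive by \cite{LPPSS1}.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $N\ge1000$ be an integer. There are $\eps_0,C>0$ such that the following holds for $0<\eps\le\eps_0$. Suppose that $q(0)$ and $\pt q(0)$ satisfy \eqref{eq:gauge}, that $\zed(0)\le\eps^2$, and that
\begin{equation}\label{eq:data}
\bigl\|\jap xe^{i\theta}(\bmu,\pt\bmu)(0)\bigr\|_{H^2\times H^1}+\bigl\|e^{i\theta}(\bmu,\pt\bmu)(0)\bigr\|_{H^N\times H^{N-1}}\le\eps .
\end{equation}
\begin{itemize}
\item[(i)] The solution of \eqref{eq:sys} is global and satisfies \eqref{eq:gauge}, and $z_2\equiv0$. For all $t\ge0$ we have $\|e^{i\theta}\bmu(t)\|_{H^N}\le C\eps$ and
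\begin{align}
\zed(t)&\le(1+C\eps^{1/20})\frac{\eps^2}{1+\gamma\eps^2t},\label{eq:upper}\\
\|e^{i\theta}\bmu(t)\|_{L^\infty}&\le C\jap t^{40/N}\Bigl(\frac{\eps}{\jap t}+\frac{\eps^2}{1+\eps^2t}\Bigr).\label{eq:decay}
\end{align}
\item[(ii)] If $\zed(0)=\eps^2$, then also $\displaystyle\zed(t)\ge(1-C\eps^{1/20})\frac{\eps^2}{1+\gamma\eps^2t}$ for all $t\ge0$.
\end{itemize}
\end{theorem}

This contains the main theorem of \cite{LPPSS3}, whose estimates are the following.

\begin{corollary}\label{cor:main}
Fix $0<\delta\le\frac1{10}$, $N\ge100/\delta$, and $0<\Gamma_1\le\gamma\le\Gamma_0$. Under the hypotheses of Theorem~\ref{thm:main}, with $\eps_0$ small enough,
\[
\zed(t)\le\frac54\frac{\eps^2}{1+\Gamma_1\eps^2t},\qquad
\|e^{i\theta}\bmu(t)\|_{L^\infty}\lesssim
\begin{cases}\min\{\eps,\eps^{1-10\delta}t^{-\frac12-4\delta}\},&0\le t\le\eps^{-2},\\ t^{-1+\delta},&t\ge\eps^{-2}.\end{cases}
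\]
If $\zed(0)=\eps^2$, then also $\zed(t)\ge\frac34\eps^2/(1+\Gamma_0\eps^2t)$.
\end{corollary}

\begin{remark}
In the notation of \cite{LPPSS3} we have $\gamma=2|D_1|$. The constants chosen there satisfy $\Gamma_1\le2|D_1|$ and $\Gamma_0\ge4|D_1|$, so they are admissible in Corollary~\ref{cor:main}.

When \eqref{eq:gauge} is written in \cite{LPPSS3} in terms of $\bmu$ and $z_2$, the term $\lambda^{-1}z_2U^2\psi$ is absent, so the condition reads $\cG^*q=\lambda^{-1}z_2U^2\psi$. This is equivalent to \eqref{eq:gauge}. Indeed, $\jap{\cG^*q,\psi}=\lambda z_2$ and $\|U\psi\|^2<\lambda^2$, so either version forces $z_2=0$.
\end{remark}

\subsection{References}
The theorem is due to the authors of \cite{LPPSS3}. Their proof splits the radiation into good and bad parts, following \cite{LP}, and splits the good part again into flat and sharp components. It propagates weighted Fourier norms by the space-time resonance method, with symbols that have a principal value singularity. It then returns to the operator $\bfM$ through a transference theorem from \cite{LPPSS2}. None of these steps is needed here. The damping of the vortex mode was studied formally and numerically in \cite{AI}.

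Our tools are classical. The normal form is Shatah's \cite{Sha}; see \cite{OTT,Sch} for quadratic Klein-Gordon equations in the plane. Iterating an $L^{p'}\to L^p$ estimate together with a high energy norm goes back to \cite{Str,KP}, and this was combined with a normal form in \cite{GP}. Radiation damping originates in \cite{Sig,BP,SW}, and Kato smoothing was used to control it in \cite{BC}. Lemma~\ref{lem:local} is a commutator argument in the spirit of \cite{JMP}, with a radial form of the Lorentz boosts of \cite{Kla}. The observation that $\mathbf L$ differs from a free operator by an exponentially decaying potential at infinity appears in the introduction of \cite{LPPSS2}.

Two recent papers on other planar equations are close in method. Fan \cite{Fan} uses $L^p$ decay for a cubic Klein-Gordon equation with an internal mode. Chen and Yang \cite{CY} combine a normal form with local smoothing for the planar $\phi^4$ kink. We use no results from these papers.

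\subsection{Organization of the paper}
Section~\ref{sec:overview} describes the argument. Section~\ref{sec:setup} contains the local theory, the normal form, and the bootstrap assumptions, and Section~\ref{sec:linear} contains the linear estimates. Sections~\ref{sec:rem}, \ref{sec:rad}, and~\ref{sec:FGR} treat the nonlinear remainder, the radiation, and the internal mode. The bootstrap is closed in Section~\ref{sec:end}.

\subsection{Notation and conventions}
Implicit constants may depend on $N$. The symbol $\lc$ allows further dependence on the bootstrap constant $C_0$. We fix $k:=32$ and put $\varpi(x):=\jap x^{-5}$ and $\ell(t):=\log(2+t)$. The exponent conjugate to $\nu$ is $\nu'$.

We call the components of $q$ and $p$, and objects of the same type, \emph{profiles}. A profile $f(r)$ is always measured through its \emph{lift} $e^{i\theta}f$ on $\R^2$. Scalars such as $\eta$ and $Rq\cdot p$, and Cartesian fields, are measured without a lift. For pairs $f=(f_q,f_p)$ of four-component profiles we put
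\[
Jf:=(f_p,-\bfM f_q),\qquad \cQ(f,g):=(0,Q(f_q,g_q)),\qquad \cH^j:=H^j\times H^{j-1},
\]
where $Q(\cdot,\cdot)$ is the symmetric bilinear form of $Q$. Projections act on pairs componentwise.

\section{Overview of the Proof of Theorem~\ref{thm:main}}\label{sec:overview}

The proof rests on four observations.

\emph{The gauge directions can be projected out.} The mode $Y_2$ is pure gauge, so $z_2=0$ and only one oscillator remains. In \eqref{eq:sys} the only nonlocal quadratic term is $\cG\eta$. It is annihilated by a projection that commutes with $\bfM$.

\emph{The equation has constant coefficients at infinity.} The lift $e^{i\theta}q$ is needed only for regularity at the origin. Away from the origin we regard $\alpha,\beta$ as scalars and $\zeta e_\theta-\mu e_r$ as a vector field. Then all coefficients converge exponentially to constants. Shatah's normal form, applied outside the core, turns the radiation $u$ into a variable $v$ that solves, schematically,
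\[
\pt v=Jv+z_1^2(0,G)+O\bigl(\varpi|z_1|^3+\varpi(|z_1|+|u|)|u|+|u|^3\bigr).
\]

\emph{Cubic terms in the plane do not require vector fields.} If $u$ is bounded in $L^2$ and decays like $t^{-1+2/\nu}$ in $L^\nu$, with $6\le\nu<\infty$, then $u^3$ decays like $t^{-1-2/\nu}$ in $L^{\nu'}$. Hence the $L^{\nu'}\to L^\nu$ estimate can be iterated, and we take $\nu=40$. Kato smoothing controls the localized terms at top order. The $L^\infty$ bound follows afterwards.

\emph{The oscillator sees an integrable memory kernel.} Up to a time derivative, it interacts with $v$ through a test function of the form $(\bfM-1)\varphi$. Against such functions linear waves are integrable in time, even if the data have only the weight $\jap x^{3/5}$. For the cubic terms this much weight is supplied by finite speed of propagation. The damping law then follows from a scalar differential equation.

\section{Setting up the Analysis}\label{sec:setup}

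\subsection{Local norms and majorants}
Let $|f|_j(x)$ be the rotation-invariant $H^j$ norm of $f$, or of its lift, on the unit disc centered at $x$. For pairs let $|f|_j:=|f_q|_j+|f_p|_{j-1}$. Define
\[
\|f\|_{j,\nu,\sigma}:=\bigl\|\jap x^\sigma|f|_j\bigr\|_{L^\nu(\R^2)},\qquad \|f\|_{j,\nu}:=\|f\|_{j,\nu,0},\qquad
f_j^*(x):=\sup_y\jap{x-y}^{-5}|f|_j(y).
\]
The norm $\|f\|_{j,2,\sigma}$ is equivalent to the $H^j$ norm (for pairs, the $\cH^j$ norm) of $\jap x^\sigma f$. Each of these $L^\nu$ norms is equivalent to the corresponding $\ell^\nu(\mathbb Z^2)$ norm, so it decreases with $\nu$ up to constants. By interpolation on the disc and H\"older's inequality, the norms are log-convex in $(j,1/\nu,\sigma)$.

A function $w\ge0$ is \emph{temperate of order $n$} if $w(y)\lesssim\jap{x-y}^nw(x)$ for all $x,y$. The functions $\varpi$ and $f_j^*$ have order $5$, and orders add under products. For profiles, $f_j^*$ is radial.

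We also introduce
\[
\Pi:=1-\cG L_0^{-1}\cG^*,\qquad P_1:=1-\jap{\,\cdot\,,Y_1}Y_1,\qquad P:=\Pi P_1 .
\]
The vortex equations give $\bfM\cG=\cG L_0$, so these projections commute with $\bfM$. Moreover, $P\cG=0$ and $P=P_cP$.

\begin{lemma}\label{lem:maj}
Let $w$ be temperate and $1\le j\le N$.
\begin{itemize}
\item[(a)] If $w$ has order $2$, then $\|wf_j^*\|_{L^\nu}\simeq\|w|f|_j\|_{L^\nu}$ for $1\le\nu\le\infty$.
\item[(b)] Suppose $|f|_j\le w$. If $f$ is a scalar and $\|V\|_{H^N}$ is small, then $|\jap D^{\pm1}f|_{j\mp1}\lesssim w$ and $|(L_0+V)^{-1}f|_{j+2}\lesssim w$. If $f$ is a four-component profile, then $\Pi f$, $P_1f$, and $P_cf$ satisfy $|\cdot|_j\lesssim w$.
\item[(c)] For $j\ge k$ and pairs $f,g$,
\[
|\cQ(f,g)|_j\lesssim|f|_j|g|_k+|f|_k|g|_j,\qquad |C(f_q)|_j\lesssim|f|_k^2|f|_j .
\]
The analogous product estimates hold for $Rq\cdot p$, $\eta Rq$, and $\eta Rp$. Also $|\cG\eta|_j\lesssim|\eta|_{j+1}$ and $|\cG^*q|_{j-1}\lesssim|q|_j$ for $j\ge1$.
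\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $|f|_j(y)\lesssim\int_{|y'-y|\le2}|f|_j(y')\,dy'$. Hence $wf_j^*\lesssim\jap\cdot^{-3}*(w|f|_j)$, and Young's inequality applies.

(c) For profiles $f,g$ with lifts $\tilde f,\tilde g$ we have
\[
fg=\overline{\tilde f}\tilde g,\quad g'+\frac gr=(\partial_1-i\partial_2)\tilde g,\quad
e^{i\theta}f\Bigl(g'-\frac gr\Bigr)=\overline{\tilde f}(\partial_1+i\partial_2)\tilde g,\quad e^{i\theta}\eta'=(\partial_1+i\partial_2)\eta .
\]
Thus the lifts of $Ufg$, $fg'$, and $bfg=(1-a)fg/r$ are Cartesian products with at most one derivative. Their coefficients are smooth, with all derivatives bounded. The claims follow from the Moser product estimate on a disc.

(b) The kernels of $\jap D^{\pm1}$ are smooth and rapidly decreasing off the diagonal, which gives the first bound. The operator $L_0$ is strictly positive, so it remains invertible after conjugation by $e^{c\jap{\cdot-y}}$ for small $c$, uniformly in $y$. Hence $L_0^{-1}$, localized between unit discs centered at $x$ and $y$, has $L^2$ norm $O(e^{-c|x-y|})$. Summation and interior regularity give the claim for $V=0$, and a Neumann series gives it for small $V$. The bound for $\Pi$ now follows from (c). The lifts of $Y_1,Y_2$ are Schwartz functions, so $|\jap{f,Y_i}|\,|Y_i|_j(x)\lesssim w(0)|Y_i|_j(x)\lesssim w(x)$.
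\end{proof}

\subsection{Local theory and the gauge condition}

\begin{lemma}\label{lem:lwp}
Under the hypotheses of Theorem~\ref{thm:main}, system \eqref{eq:sys} has a unique local solution $X=(q,p)$ that is continuous and small in $\cH^N$. It continues as long as this norm stays small. It satisfies
\begin{equation}\label{eq:constraints}
\cG^*q=0,\qquad \cG^*p=-Rq\cdot p,\qquad z_2=0,
\end{equation}
and, for $2\le\nu\le N/20$,
\begin{equation}\label{eq:X0}
\|X(0)\|_{N,2}+\|X(0)\|_{k,2,3/5}+\|X(0)\|_{k+6,\nu'}\lesssim\eps .
\end{equation}
\end{lemma}

\begin{proof}
In terms of $\pt q$, the elliptic equation in \eqref{eq:sys} reads
\[
(L_0+2U\alpha+\alpha^2+\beta^2)\eta=Rq\cdot\pt q .
\]
This determines $\eta(0)$ and then $p(0)$. By Lemma~\ref{lem:maj}, $|X(0)|_j\lesssim(q,\pt q)_j^*(0)$ for $k\le j\le N$. Interpolating the two norms in \eqref{eq:data} therefore gives $\|X(0)\|_{j,2,1-j/N}\lesssim\eps$ for such $j$. Since $1-\frac{38}N>1-\frac2\nu$, H\"older's inequality yields \eqref{eq:X0}.

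By Lemma~\ref{lem:maj}, $X\mapsto\eta$ is smooth from a small ball of $\cH^N$ into $H^{N+1}$. So \eqref{eq:sys} is a semilinear equation $\pt X=JX+O(X^2)$ in $\cH^N$, and Picard iteration applies.

For the constraints, put $\cG_q\eta:=\cG\eta+\eta Rq$, $c_1:=\cG^*q$, and $c_2:=\cG_q^*p=\cG^*p+Rq\cdot p$. The first and third equations of \eqref{eq:sys} give $\pt c_1=c_2$. With $f=U+\alpha+i\beta$, the static energy is
\[
E_{\rm s}(q)=\frac12\int_0^\infty\Bigl(|f'+i\mu f|^2+(b-\zeta)^2|f|^2+\Bigl(\frac{a'}r+\zeta'+\frac\zeta r\Bigr)^2+\frac14(1-|f|^2)^2\Bigr)r\,dr .
\]
Expanding its gradient shows that $-\bfM q+Q(q)+C(q)=-\nabla E_{\rm s}(q)-\cG_qc_1$. Gauge invariance means $\cG_q^*\nabla E_{\rm s}(q)=0$. In $\pt c_2=\cG_q^*\pt p+R\pt q\cdot p$ the terms containing $\eta$ cancel, because
\[
\cG_q^*(\eta Rp)=\eta\bigl((U+\alpha)p_\alpha+\beta p_\beta\bigr)=-R\cG_q\eta\cdot p .
\]
Since $Rp\cdot p=0$, we obtain $\pt^2c_1=-\cG_q^*\cG_qc_1=(\Delta-|f|^2)c_1$. The data of $c_1$ vanish, so $c_1=c_2=0$. Finally, $\lambda z_2=\jap{\cG^*q,\psi}=0$.
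\end{proof}

\subsection{The normal form}

\begin{proposition}\label{prop:NF}
There are bilinear maps $B$ and $\cE$ on pairs such that
\begin{equation}\label{eq:homological}
\cQ(f,g)=B(Jf,g)+B(f,Jg)-JB(f,g)+\cE(f,g),
\end{equation}
with the following bounds for $k\le j\le N$. If $|f|_i\le w_i$ and $|g|_i\le\tilde w_i$ for $i\in\{k,j\}$, where $w_i,\tilde w_i$ are temperate of order $10$, then
\begin{equation}\label{eq:B}
|B(f,g)|_j\lesssim w_j\tilde w_k+w_k\tilde w_j .
\end{equation}
Moreover, $|\cE(f,f)|_j\lesssim\varpi f_k^*f_j^*$.
\end{proposition}

\begin{proof}
\emph{Step 1: the equation at infinity.} Let $\chi$ be a smooth radial cutoff with $\chi=0$ for $r\le1$ and $\chi=1$ for $r\ge2$. Define the Cartesian field
\[
\Lambda q:=\chi\,(\alpha,\beta,\mathbf a),\qquad \mathbf a:=\zeta e_\theta-\mu e_r .
\]
Its adjoint $\Lambda^*$ takes rotation-covariant fields back to profiles, and $\Lambda^*\Lambda=\chi^2$. Both maps preserve the local norms $|\cdot|_j$ up to constants. Let $J_0(f_q,f_p):=(f_p,(\Delta-1)f_q)$, and let $\cQ_0$ be defined like $\cQ$ from
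\[
Q_0(\alpha,\beta,\mathbf a):=\bigl(-\tfrac32\alpha^2+\tfrac12\beta^2+2\mathbf a\cdot\nabla\beta-|\mathbf a|^2,\ -2\alpha\beta-2\mathbf a\cdot\nabla\alpha,\ \alpha\nabla\beta-\beta\nabla\alpha-2\alpha\mathbf a\bigr).
\]
This is $Q$ with $U=1$ and $b=0$. The Laplacian acts on the coefficients of $e_r$ and $e_\theta$ as $\Delta-r^{-2}$. Therefore
\[
S:=\Lambda J-J_0\Lambda,\qquad S':=J\Lambda^*-\Lambda^*J_0,\qquad \cE_0:=\cQ-\Lambda^*\cQ_0(\Lambda\,\cdot,\Lambda\,\cdot)
\]
have exponentially decaying coefficients. Each involves at most one derivative of the first entry of a pair, and takes values in the second entry. Hence
\begin{equation}\label{eq:S}
|Sf|_j+|S'f|_j\lesssim\varpi|f|_j,\qquad |\cE_0(f,f)|_j\lesssim\varpi|f|_k|f|_j .
\end{equation}

\emph{Step 2: the flat normal form.} Diagonalize $J_0$ by $f_\pm=f_p\pm i\jap Df_q$. In these variables $\cQ_0$ is a finite sum of bilinear Fourier multipliers. Their symbols are affine functions of $(\xi_1,\xi_2)$ divided by $\jap{\xi_1}\jap{\xi_2}$, and so are bounded with all derivatives. Define $B_0$ by dividing each symbol by $i\Psi$, where
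\[
\Psi=\iota_1\jap{\xi_1}+\iota_2\jap{\xi_2}-\iota\jap{\xi_1+\xi_2}
\]
and $\iota_1,\iota_2,\iota$ are the signs of the inputs and of the output. Then $B_0$ is real, commutes with rotations, and satisfies
\[
B_0(J_0f,g)+B_0(f,J_0g)-J_0B_0(f,g)=\cQ_0(f,g).
\]

We claim that $|\Psi|\gtrsim M^{-1}$, where $M:=\min(\jap{\xi_1},\jap{\xi_2})$. Either $|\Psi|\ge3$, or $\pm\Psi=\jap{\kappa_1}+\jap{\kappa_2}-\jap{\kappa_3}$ for a permutation $(\kappa_i)$ of $(\xi_1,\xi_2,-\xi_1-\xi_2)$. Since $\jap\cdot$ is $1$-Lipschitz, the last expression is at least $\jap{\kappa_i}-|\kappa_i|\ge(2\jap{\kappa_i})^{-1}$ for $i=1,2$. It is also at least $(4\jap{\kappa_3})^{-1}$, by the case $i=1$ if $\jap{\kappa_1}\le2\jap{\kappa_3}$ and trivially otherwise. This proves the claim. All derivatives of $\Psi$ of positive order are bounded, so each symbol $m$ of $B_0$ satisfies $|\nabla^nm|\lesssim M^{1+n}$.

Write $T_m$ for the bilinear operator with symbol $m$. If $|m|\lesssim M^{29}$, Young's inequality in frequency gives
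\[
\|T_m(f,g)\|_{H^s}\lesssim\|f\|_{H^s}\|g\|_{H^{31}}+\|f\|_{H^{31}}\|g\|_{H^s},\qquad s\ge0 .
\]
Decompose $f=\sum f_n$ and $g=\sum g_{n'}$ by a smooth partition of unity on the unit discs centered at $\mathbb Z^2$. We have
\[
xT_m(f,g)=T_m(xf,g)+iT_{\nabla_{\xi_1}m}(f,g)=T_m(f,xg)+iT_{\nabla_{\xi_2}m}(f,g).
\]
So multiplying $T_m(f_n,g_{n'})$ by the polynomial $\jap{x-n}^{14}\jap{x-n'}^{14}$ puts at most $28$ derivatives on $m$. It follows that
\[
|T_m(f_n,g_{n'})|_s(x)\lesssim\frac{|f|_s(n)\,|g|_{31}(n')+|f|_{31}(n)\,|g|_s(n')}{\jap{x-n}^{14}\jap{x-n'}^{14}} .
\]
If $w$ has order $10$, then $\sum_n\jap{x-n}^{-14}w(n)\lesssim w(x)$. Taking $s=j-1$ and using Lemma~\ref{lem:maj}(b) for $\jap D^{\pm1}$, we obtain \eqref{eq:B} for $B_0$.

\emph{Step 3.} Set $B(f,g):=\Lambda^*B_0(\Lambda f,\Lambda g)$. Then \eqref{eq:homological} holds with
\[
\cE(f,g)=\cE_0(f,g)-\Lambda^*B_0(Sf,\Lambda g)-\Lambda^*B_0(\Lambda f,Sg)+S'B_0(\Lambda f,\Lambda g).
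\]
The bounds follow from Step 2 and \eqref{eq:S}, since $\varpi f_j^*$ has order $10$.
\end{proof}

\subsection{Bootstrap setup}\label{sub:boot}
From now on $Y:=Y_1$ and $z:=z_1$. We write
\[
X=(zY,yY)+u,\qquad y:=\jap{p,Y},\qquad u:=P_1X,\qquad Z:=z-iy/\lambda .
\]
By \eqref{eq:constraints}, $u_q=\bmu$. The relevant sizes are
\[
\omega(t)^2:=\frac{\eps^2}{1+\gamma\eps^2t},\qquad \rho(t):=\frac\eps{\jap t}+\omega(t)^2,\qquad d(t):=\jap t^{1/10}\rho(t).
\]
For a large constant $C_0$, we assume on an interval $[0,T]$ that
\begin{equation}\label{eq:boot}
|Z|^2\le8\omega^2,\qquad \|u\|_{N,2}\le C_0\eps,\qquad \|u\|_{k,40}\le C_0\jap t^{1/20}\ell\rho .
\end{equation}
The constant $\eps_0$ is chosen after $C_0$.

We record some elementary bounds. We have $\omega\simeq\min(\eps,\jap t^{-1/2})$, $\rho\lesssim\min(\eps,\jap t^{-1})$, and $\rho\lesssim\omega\jap t^{-1/2}$. Consequently
\[
\omega^2\le d\lesssim\omega\jap t^{-2/5},\qquad d\lesssim\eps^{1/20}\jap t^{-17/20},\qquad \omega d\lesssim\eps^{1/2}\rho,
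\]
and hence
\begin{equation}\label{eq:int}
\int_0^\infty\bigl(\omega d+\omega^{-1}d^2+\jap t^{3/5}\ell d^2\bigr)\,dt\lesssim\eps^{1/20}.
\end{equation}
Since $\jap s\rho(s)\lesssim\jap t\rho(t)$ for $s\le t$, we also have
\begin{equation}\label{eq:conv}
\int_0^t\jap{t-s}^{-1+\kappa}\rho(s)\,ds\lesssim\jap t^{\kappa}\ell(t)\rho(t),\qquad 0\le\kappa\le\tfrac12 .
\end{equation}
Finally, interpolate between the last two bounds in \eqref{eq:boot}, with exponent $6/(N-k)<1/100$, and use $\eps\le\jap t\rho$. This gives
\begin{equation}\label{eq:d}
\sup_xu_{k+6}^*\lc d\lesssim\omega .
\end{equation}

\section{Linear Theory}\label{sec:linear}

\subsection{Spectral and linear input}
The following proposition lists everything that we import about $\bfM$.

\begin{proposition}[\cite{LPPSS1,LPPSS2}]\label{prop:inputs}\leavevmode
\begin{itemize}
\item[(i)] The only eigenvalue of $\bfM$ is $\lambda^2\in(0.77,0.78)$, and its eigenspace is spanned by $Y_1,Y_2$. On $\operatorname{ran}P_c$ the spectrum is $[1,\infty)$ and is purely absolutely continuous.
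\item[(ii)] The constant $\gamma$ in \eqref{eq:gamma} is positive.
\item[(iii)] For $n=0,1$, $\ \|e^{\pm it\sqrt\bfM}\bfM^{-n/2}P_cf\|_{L^\infty}\lesssim\jap t^{-1}\|e^{i\theta}f\|_{W^{4,1}(\R^2)}$.
\item[(iv)] $\|\jap r^{-2}e^{\pm it\sqrt\bfM}P_cf\|_{L^2_t(\R;L^2)}\lesssim\|f\|_{L^2}$.
\end{itemize}
\end{proposition}

Items (i) and (ii) are \cite[Theorem~1.1 and Proposition~4.3]{LPPSS1}, and their proofs are computer-assisted. Items (iii) and (iv) are contained in \cite[Corollary~3.3 and Lemmas~3.7, 3.8]{LPPSS2}.

\subsection{Linear decay estimates}
On lifts, $\bfM$ acts as $-\Delta+1$ plus a smooth potential with bounded derivatives. Since $\bfM\ge\lambda^2$, we have $\|\bfM^{j/2}f\|_{L^2}\simeq\|f\|_{j,2}$. So $e^{tJ}$ is uniformly bounded on each $\cH^j$. It also has unit speed of propagation.

\begin{lemma}\label{lem:lin}\leavevmode
\begin{itemize}
\item[(a)] For $2\le\nu\le\infty$, $\ \|e^{tJ}P_cf\|_{k,\nu}\lesssim\jap t^{-1+2/\nu}\|f\|_{k+6,\nu'}$.
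\item[(b)] For $1\le j\le N$, $\ \bigl\|\|e^{tJ}P_cf\|_{j,2,-2}\bigr\|_{L^2_t}\lesssim\|f\|_{j,2}$. If $\pt v=Jv+P_c(F_1+F_2)$ and $v=P_cv$, then
\[
\sup_t\|v\|_{N,2}+\bigl\|\|v\|_{N,2,-2}\bigr\|_{L^4_t}\lesssim\|v(0)\|_{N,2}+\bigl\|\|F_1\|_{N,2,2}\bigr\|_{L^2_t}+\bigl\|\|F_2\|_{N,2}\bigr\|_{L^1_t}.
\]
\item[(c)] Let $w=\min(\jap\tau+r,n)^\sigma$ with $0\le\sigma\le1$ and $1\le n\le\infty$. For $|t|\le\tau$ we have $\|w|e^{tJ}f|_k\|_{L^2}\lesssim\|w|f|_k\|_{L^2}$, uniformly in $\tau$ and $n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Interior regularity gives $\|f\|_{j,\infty}\lesssim\sum_{2i\le j+1}\|\bfM^if\|_{L^\infty}$. Also $\|e^{i\theta}f\|_{W^{j,1}}\lesssim\|f\|_{j,1}$. Commuting powers of $\bfM$ with the flow, we get the case $\nu=\infty$ from Proposition~\ref{prop:inputs}(iii). The case $\nu=2$ is the energy bound. The remaining cases follow by complex interpolation. Indeed, our spaces are retracts of Hilbert-valued $\ell^\nu$ spaces, and averaging over rotations projects onto lifts.

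(b) By Proposition~\ref{prop:inputs}(iv) and duality, for $j=0$,
\[
\bigl\|\|e^{\pm it\sqrt\bfM}P_cf\|_{j,2,-2}\bigr\|_{L^2_t}\lesssim\|f\|_{j,2},\qquad
\Bigl\|\int e^{\pm is\sqrt\bfM}P_cF\,ds\Bigr\|_{j,2}\lesssim\bigl\|\|F\|_{j,2,2}\bigr\|_{L^2_s}.
\]
These bounds extend to even $j$ by commuting with $\bfM^{j/2}$ and using interior regularity. They extend to odd $j$ by interpolation. Writing $e^{tJ}$ in terms of $e^{\pm it\sqrt\bfM}$ gives the same two bounds for $e^{tJ}$. By the energy bound, the first also holds with $L^4_t$ in place of $L^2_t$.

This proves everything except the $L^4_t$ bound for the retarded integral of $F_1$. For that term, composing the two bounds gives the estimate with $\int_0^t$ replaced by $\int_\R$. The Christ-Kiselev lemma \cite{CK} states that an integral operator bounded from $L^{a_1}_t$ to $L^{a_2}_t$, with Banach-valued functions and $a_1<a_2$, stays bounded when its kernel is restricted to $s<t$. We apply it with $(a_1,a_2)=(2,4)$.

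(c) Split $f$ smoothly into annuli of width $\jap\tau$. Each piece remains in an annulus of comparable width, on which $w$ is essentially constant. Apply the energy bound to each piece and square-sum.
\end{proof}

\subsection{Integrable local decay}

\begin{lemma}\label{lem:local}
Let $\varphi=P_c\varphi$ have a Schwartz lift, and put $g_f(t):=\jap{(e^{tJ}f)_q,(\bfM-1)\varphi}$. If $0\le\kappa<\sigma-\frac12\le\frac12$, then
\[
\int_0^\infty\jap t^\kappa|g_f(t)|\,dt\lesssim\|f\|_{k,2,\sigma}.
\]
\end{lemma}

\begin{proof}
We have $g_f=g_{P_cf}$, so Lemma~\ref{lem:lin}(b) gives $\|g_f\|_{L^2}\lesssim\|f\|_{k,2}$. We claim that
\begin{equation}\label{eq:tg}
\|tg_f\|_{L^2(0,\tau)}\lesssim\ell(\tau)\|f\|_{k,2,1}.
\end{equation}
Write $\bfM=-\Delta+1+\mathcal V(r)$. Then $[\bfM,r\partial_r]=2(\bfM-1)+W$, where $W=-r^{-1}(r^2\mathcal V)'$. The inverse-square terms drop out of $W$, so $W$ is bounded and decays exponentially. Let $h:=(e^{tJ}P_cf)_q$ and
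\[
\Omega h:=r\partial_r\pt h-t(\bfM-1)h,\qquad\text{so that}\qquad(\pt^2+\bfM)\Omega h=W\pt h .
\]
The data of $\Omega h$ are bounded in $\cH^1$ by $\|f\|_{k,2,1}$. Pairing with $\varphi$ gives
\[
tg_f=-\jap{\pt h,(2+r\partial_r)\varphi}-\jap{\Omega h,\varphi}.
\]
The first term is in $L^2_t$ by Lemma~\ref{lem:lin}(b). So is the contribution of the data of $\Omega h$ to the second term. By Proposition~\ref{prop:inputs}(iii), the Duhamel contribution is bounded by
\[
\int_0^t\bigl|\jap{W\pt h(s),\bfM^{-1/2}\sin((t-s)\sqrt\bfM)\varphi}\bigr|\,ds\lesssim\int_0^t\jap{t-s}^{-1}\|\jap r^{-2}\pt h(s)\|_{L^2}\,ds .
\]
Lemma~\ref{lem:lin}(b) and Young's inequality prove \eqref{eq:tg}.

Now let $\tau\ge1$ and split $f$ smoothly at radius $\tau$. Use \eqref{eq:tg} for the inner part and the unweighted bound for the outer part. This gives $\|g_f\|_{L^2(\tau,2\tau)}\lesssim\tau^{-\sigma}\ell(\tau)\|f\|_{k,2,\sigma}$. The lemma follows by Cauchy-Schwarz and summation over dyadic $\tau$.
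\end{proof}

\section{Bounds for the Temporal Component and the Remainder}\label{sec:rem}

In this section and the next two we assume \eqref{eq:boot}, and all times lie in $[0,T]$. Define
\[
v:=P\bigl(u-B(u,u)\bigr).
\]
All nonlinear estimates for the radiation come from the following pointwise bounds.

\begin{proposition}\label{prop:rem}
For $k\le j\le N$,
\begin{equation}\label{eq:eta}
|\eta|_{j+1}+|u-v|_j\lc(\omega\varpi+u_k^*)u_j^*,\qquad \tfrac12u_j^*\le v_j^*\le2u_j^* .
\end{equation}
Moreover,
\begin{equation}\label{eq:v}
\pt v=Jv+z^2(0,G)+\cR,
\end{equation}
where $\cR=P_c\cR$ and
\begin{equation}\label{eq:R}
|\cR|_j\lc\omega^3\varpi+\omega\varpi u_j^*+(u_k^*)^2u_j^* .
\end{equation}
\end{proposition}

\begin{proof}
We use $|X|_j\lesssim\omega\varpi+u_j^*$, $u_k^*\le u_j^*$, and $u_k^*\lc\omega$ throughout.

The components $\beta$ and $p_\beta$ belong entirely to $u$. Hence $Rq\cdot p=\alpha p_\beta-\beta p_\alpha$ satisfies
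\[
|Rq\cdot p|_{j-1}\lesssim(\omega\varpi+u_k^*)u_j^*,
\]
and Lemma~\ref{lem:maj}(b) gives the bound on $\eta$. By \eqref{eq:constraints},
\[
u-v=(1-\Pi)X+PB(u,u)=\bigl(0,-\cG L_0^{-1}(Rq\cdot p)\bigr)+PB(u,u).
\]
Together with \eqref{eq:B}, this gives the bound on $u-v$. In particular $(u-v)_j^*\lc\eps u_j^*$, which completes the proof of \eqref{eq:eta}.

Let $\cC:=(\eta Rq,\,C(q)+\eta Rp)$ collect the terms of order at least three. By \eqref{eq:sys},
\[
\pt u=Ju+F,\qquad F:=P_1\bigl[(\cG\eta,0)+\cQ(X,X)+\cC\bigr].
\]
Lemma~\ref{lem:maj} and the bound on $\eta$ give
\begin{align*}
|\cC|_j&\lesssim(\omega\varpi+u_k^*)^2(\omega\varpi+u_j^*)\lc\omega^3\varpi+\bigl(\omega^2\varpi+(u_k^*)^2\bigr)u_j^*,\\
|F|_j&\lc\omega^2\varpi+(\omega\varpi+u_k^*)u_j^* .
\end{align*}
The last majorant is temperate of order $10$.

We now differentiate $v$, using \eqref{eq:homological}, $P\cG=0$, and $PQ(Y)=G$. This gives \eqref{eq:v} with
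\[
\cR=P\bigl[2z\,(0,Q(Y,u_q))+\cE(u,u)+\cC-B(F,u)-B(u,F)\bigr].
\]
The first two terms in the bracket are bounded by a multiple of $\omega\varpi u_j^*$. By \eqref{eq:B}, the last two are bounded by a multiple of $\omega^2\varpi u_j^*+(\omega\varpi+u_k^*)u_k^*u_j^*$. Since $P$ preserves temperate majorants, \eqref{eq:R} follows.
\end{proof}

By \eqref{eq:eta} and Lemma~\ref{lem:maj}(a), the norms of $u$ and $v$ used below are comparable, with constants independent of $C_0$. In particular, $v(0)$ satisfies \eqref{eq:X0}.

\section{Bounds for the Radiation}\label{sec:rad}

We begin with the high Sobolev norm.

\begin{proposition}\label{prop:HN}
We have $\|u\|_{N,2}\lesssim\eps$, with a constant independent of $C_0$.
\end{proposition}

\begin{proof}
By \eqref{eq:R}, $|\cR|_N\lc w_1+w_2$ with the radial temperate functions
\[
w_1=\omega^3\varpi+\omega\varpi u_N^*,\qquad w_2=(u_k^*)^2u_N^* .
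\]
Take a smooth partition of unity into annuli of unit width. Assign each piece of $\cR$ to $\cR_1$ or $\cR_2$ according to whether $w_1$ or $w_2$ is larger at the inner radius of that annulus. Then $\cR=\cR_1+\cR_2$ and $|\cR_i|_N\lc w_i$. By \eqref{eq:d},
\[
\|\cR_1\|_{N,2,2}\lc\omega^3+\omega\|v\|_{N,2,-2},\qquad \|\cR_2\|_{N,2}\lc d^2\|v\|_{N,2}.
\]
Let $\mathcal S$ be the left-hand side of the inhomogeneous estimate in Lemma~\ref{lem:lin}(b), taken on $[0,T]$. Then
\[
\mathcal S\lesssim\eps+\|\omega^2\|_{L^2_t}+C(C_0)\Bigl(\|\omega^3\|_{L^2_t}+\bigl(\|\omega\|_{L^4_t}+\|d^2\|_{L^1_t}\bigr)\mathcal S\Bigr).
\]
We have $\|\omega^2\|_{L^2}=\gamma^{-1/2}\eps$ and $\|\omega^3\|_{L^2}\lesssim\eps^2$, while $\|\omega\|_{L^4}+\|d^2\|_{L^1}\lesssim\eps^{1/20}$. Hence $\mathcal S\lesssim\eps$.
\end{proof}

Next we prove dispersive decay.

\begin{proposition}\label{prop:disp}
We have $\|u\|_{k,40}\lesssim\jap t^{1/20}\ell\rho$ and $\|u\|_{k,\infty}\lesssim\jap t^{40/N}\rho$, with constants independent of $C_0$.
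\end{proposition}

\begin{proof}
Let $(\nu,m)$ be $(40,\frac{21}{19})$ or $(\infty,\frac{20}{19})$. In both cases $\frac1{\nu'}=\frac{3-m}2+\frac m{40}$. H\"older's inequality, \eqref{eq:boot}, and $\rho\lesssim\jap t^{-1}$ give
\[
\|(u_k^*)^2u_{k+6}^*\|_{L^{\nu'}}\lesssim\|u\|_{N,2}^{3-m}\|u\|_{k,40}^m\lc\eps\rho\,\jap t^{1-\frac{19}{20}m}\ell^m .
\]
The power of $\jap t$ is $-\frac1{20}$ in the first case and $0$ in the second. By \eqref{eq:d}, the localized terms in \eqref{eq:R} contribute $\lc\omega d\lesssim\eps^{1/2}\rho$ to $\|\cR\|_{k+6,\nu'}$. So for small $\eps$ the source $F_v:=z^2(0,G)+\cR$ in \eqref{eq:v} satisfies
\[
\|F_v\|_{k+6,40'}\lesssim\rho,\qquad \|F_v\|_{k+6,1}\lesssim\ell^2\rho,
\]
with constants independent of $C_0$.

Duhamel's formula, Lemma~\ref{lem:lin}(a) with $\nu=40$, \eqref{eq:X0}, and \eqref{eq:conv} give the first claim. For the second, use $\nu=N/20$ for the data and $\nu=\infty$ for the source:
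\[
\|v\|_{k,\infty}\lesssim\eps\jap t^{-1+40/N}+\ell^3\rho\lesssim\jap t^{40/N}\rho .\qedhere
\]
\end{proof}

The last estimate of this section is needed only for the internal mode.

\begin{proposition}\label{prop:weighted}
We have $\displaystyle\int_0^T\|\cR\|_{k,2,3/5}\,dt\lc\eps^{1/20}$.
\end{proposition}

\begin{proof}
Fix $\tau\le T$, and let $w$ be the weight in Lemma~\ref{lem:lin}(c) with $\sigma=3/5$ and $n<\infty$. It is temperate of order $2$, uniformly in $\tau$ and $n$. For $t\le\tau$, Duhamel's formula and \eqref{eq:R} give
\[
\|w|v(t)|_k\|_{L^2}\lc\jap\tau^{3/5}\Bigl(\eps+\int_0^t(\omega^2+\omega d)\,ds\Bigr)+\int_0^td^2\,\|w|v|_k\|_{L^2}\,ds .
\]
Apply Gronwall's inequality, use $\int_0^\tau\omega^2\,ds\lesssim\ell(\tau)$, and let $n\to\infty$. This yields $\|v(\tau)\|_{k,2,3/5}\lc\jap\tau^{3/5}\ell(\tau)$. By \eqref{eq:R} again,
\[
\|\cR\|_{k,2,3/5}\lc\omega d+\jap t^{3/5}\ell d^2,
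\]
and \eqref{eq:int} concludes the proof.
\end{proof}

\section{Internal Mode: The ODE and Fermi Golden Rule}\label{sec:FGR}

In this section all implicit constants may depend on $C_0$.

\begin{proposition}\label{prop:ODE}
On $[0,T]$ we have $\zed=\frac14|Z|^2+O(\omega^3)$ and $\zed\le(1+O(\eps^{1/20}))\omega^2$. If $\zed(0)=\eps^2$, then also $\zed\ge(1-O(\eps^{1/20}))\omega^2$.
\end{proposition}

\begin{proof}
Call a function $n(t)$ \emph{negligible} if $\int_0^T\omega^{-2}|n|\,dt\lesssim\eps^{1/20}$. By \eqref{eq:int}, terms of size $\omega d^2$, $\omega^3d$, or $\omega^5$ are negligible. We write $\equiv$ for equality up to negligible terms. By Proposition~\ref{prop:rem} and \eqref{eq:d},
\[
|u|_k+|v|_k=O(d),\qquad |\eta|_k+|u-v|_k+|\cR|_k=O(\omega d),
\]
uniformly in $x$.

\emph{Step 1: the oscillator.} The first two components of $Q(Y,u_q)$ involve only the first two components of $u_q$. On vectors $(\alpha,\zeta,0,0)$, the map $Q$ is the gradient of the cubic form $-\frac12U\alpha^3+b\alpha^2\zeta-U\alpha\zeta^2$. Therefore
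\[
\jap{Q(Y,u_q),Y}=\jap{Q(Y),u_q}=\jap{G,u_q}.
\]
Put $h:=\jap{G,v_q}$, $c_2:=\jap{Q(Y),Y}$, and $c_3:=\jap{C(Y),Y}$. Pairing \eqref{eq:sys} with $Y$, and noting that $\jap{\cG\eta,Y}=0$, gives
\begin{equation}\label{eq:zy}
\dot z=y+O(\omega^2d),\qquad \dot y=-\lambda^2z+c_2z^2+c_3z^3+2zh+O(d^2+\omega^2d).
\end{equation}
In particular $\zed=\frac14|Z|^2+O(\omega^3)$ and $\dot Z=i\lambda Z+O(\omega^2)$. The energy $E_1:=\frac12(y^2+\lambda^2z^2)-\frac{c_2}3z^3-\frac{c_3}4z^4$ satisfies
\begin{equation}\label{eq:E1}
\dot E_1\equiv2zy\,h .
\end{equation}

\emph{Step 2: removing the threshold.} Let $c_*:=4\lambda^2-1>0$ and
\[
h_p:=\jap{G,v_p},\qquad h_1:=c_*^{-1}\jap{(\bfM-1)G,v_q},\qquad f_0:=zy,\qquad f_1:=y^2-\lambda^2z^2 .
\]
By \eqref{eq:v} and \eqref{eq:zy},
\begin{align*}
\dot h&=h_p+O(\omega d),&\dot h_p&=-h-c_*h_1+\|G\|^2z^2+O(\omega d),\\
\dot f_0&=f_1+O(\omega^3),&\dot f_1&=-4\lambda^2f_0+O(\omega^3).
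\end{align*}
Hence $\frac d{dt}(f_0h_p-f_1h)\equiv c_*f_0(h-h_1)+\|G\|^2z^3y$. With $E_2:=E_1-2c_*^{-1}(f_0h_p-f_1h)$, equation \eqref{eq:E1} becomes
\begin{equation}\label{eq:E2}
\dot E_2\equiv2zy\,h_1-2c_*^{-1}\|G\|^2z^3y .
\end{equation}

\emph{Step 3: the memory kernel.} Let $g_f$ be as in Lemma~\ref{lem:local} with $\varphi=c_*^{-1}G$, and put
\[
K(s):=g_{(0,G)}(s)=c_*^{-1}\jap{\bfM^{-1/2}\sin(s\sqrt\bfM)G,(\bfM-1)G}.
\]
By that lemma, $\int_0^\infty\jap s^{1/4}|K|\,ds<\infty$. Duhamel's formula for \eqref{eq:v} gives
\[
h_1(t)=\int_0^tK(s)z(t-s)^2\,ds+g_{v(0)}(t)+\int_0^tg_{\cR(s)}(t-s)\,ds .
\]
The last two terms are $O(\eps^{1/20})$ in $L^1(0,T)$. This follows from Lemma~\ref{lem:local} with $(\sigma,\kappa)=(\frac35,0)$, together with \eqref{eq:X0} and Proposition~\ref{prop:weighted}.

Since $\dot Z=i\lambda Z+O(\omega^2)$ and $\omega$ is decreasing,
\[
|Z(t-s)-e^{-i\lambda s}Z(t)|\lesssim\min\bigl(\omega(t-s),\,s\,\omega(t-s)^2\bigr)\le s^{1/4}\omega(t-s)^{5/4}.
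\]
Therefore
\begin{align*}
&\Bigl|\int_0^tK(s)z(t-s)^2\,ds-\int_0^\infty K(s)\bigl(\Re(e^{-i\lambda s}Z(t))\bigr)^2\,ds\Bigr|\\
&\qquad\lesssim\int_0^ts^{1/4}|K(s)|\,\omega(t-s)^{9/4}\,ds+\jap t^{-1/4}\omega(t)^2 .
\end{align*}
The right-hand side is $O(\eps^{1/4})$ in $L^1_t$. Write $\widehat K(\tau):=\int_0^\infty K(s)e^{-i\tau s}\,ds$. Since $2zy=-\lambda\Im Z^2=O(\omega^2)$, we conclude from \eqref{eq:E2} that
\[
\dot E_2\equiv\mathcal P(Z):=-\frac\lambda2\,\Im(Z^2)\Bigl(\widehat K(0)|Z|^2+\Re\bigl(\widehat K(2\lambda)Z^2\bigr)\Bigr)-2c_*^{-1}\|G\|^2z^3y .
\]

\emph{Step 4: the Fermi Golden Rule.} The polynomial $\mathcal P$ is real and homogeneous of degree four. Its average over $\arg Z$ is $\frac\lambda4\Im\widehat K(2\lambda)\,|Z|^4$. Let $\mathfrak m(\tau)=\jap{\delta(\sqrt\bfM-\tau)G,G}$ be the spectral density of $\sqrt\bfM$ in the state $G$. Then
\[
K(s)=\int_1^\infty\sin(s\tau)\,\frac{\tau^2-1}{c_*\tau}\,\mathfrak m(\tau)\,d\tau .
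\]
Since $K\in L^1$, Fourier inversion shows that $\mathfrak m$ is continuous on $(1,\infty)$ and that
\[
-\Im\widehat K(2\lambda)=\int_0^\infty K(s)\sin(2\lambda s)\,ds=\frac{\pi\,\mathfrak m(2\lambda)}{4\lambda}=\frac{\lambda\gamma}2 .
\]
Thus the average of $\mathcal P$ is $-\frac18\lambda^2\gamma|Z|^4$.

The rest of $\mathcal P$ equals $\lambda\,\partial_{\arg Z}\widetilde{\mathcal P}$ for a real homogeneous quartic polynomial $\widetilde{\mathcal P}$. Hence it equals $\frac d{dt}\widetilde{\mathcal P}(Z)+O(\omega^5)$. So $E:=(E_2-\widetilde{\mathcal P}(Z))/(2\lambda^2)$ satisfies
\[
E=\tfrac14|Z|^2+O(\omega^3),\qquad \dot E\equiv-\gamma E^2 .
\]

\emph{Step 5: comparison.} We have $\frac d{dt}\omega^2=-\gamma\omega^4$. Hence $\varkappa:=E/\omega^2$ solves
\[
\dot\varkappa=\gamma\omega^2\varkappa(1-\varkappa)+n,\qquad \|n\|_{L^1(0,T)}\lesssim\eps^{1/20}.
\]
Where $\varkappa\ge1$ we have $\dot\varkappa\le|n|$. Since $\varkappa(0)\le1+O(\eps)$, it follows that $\varkappa\le1+O(\eps^{1/20})$.

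Where $0\le\varkappa\le1$ we have $\dot\varkappa\ge-|n|$. If $\zed(0)=\eps^2$, then $\varkappa(0)=1+O(\eps)$, and it follows that $\varkappa\ge1-O(\eps^{1/20})$. Since $\zed=(\varkappa+O(\eps))\omega^2$, the proposition is proved.
\end{proof}

\section{Conclusion of the Proof of Theorem~\ref{thm:main}}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $C_0$ larger than twice the constants in Propositions~\ref{prop:HN} and~\ref{prop:disp}, and large enough for \eqref{eq:X0} to imply the last two bounds of \eqref{eq:boot} strictly at $t=0$. Then choose $\eps_0$ small. The first bound also holds strictly at $t=0$, since $|Z(0)|^2\le4\eps^2+O(\eps^3)$.

All quantities in \eqref{eq:boot} are continuous along the solution given by Lemma~\ref{lem:lwp}. On any interval $[0,T]$ where \eqref{eq:boot} holds, Propositions~\ref{prop:HN}, \ref{prop:disp}, and~\ref{prop:ODE} improve all three bounds strictly. So \eqref{eq:boot} persists on the maximal interval of existence, and $\|X\|_{N,2}\lesssim\eps$ there.

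By Lemma~\ref{lem:lwp} the solution is global, satisfies \eqref{eq:gauge}, and has $z_2=0$. The $H^N$ bound is Proposition~\ref{prop:HN}. The estimate \eqref{eq:decay} is the second bound of Proposition~\ref{prop:disp}, since $\bmu=u_q$. Finally, \eqref{eq:upper} and part (ii) are Proposition~\ref{prop:ODE}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We have $N\ge1000$ and $40/N\le\delta$. The bounds on $\zed$ are immediate from Theorem~\ref{thm:main}. For $t\ge\eps^{-2}$, \eqref{eq:decay} gives $\|e^{i\theta}\bmu\|_{L^\infty}\lesssim t^{-1+\delta}$. For all $t$, the $H^N$ bound gives $\|e^{i\theta}\bmu\|_{L^\infty}\lesssim\eps$, which suffices for $t\le1$. For $1\le t\le\eps^{-2}$, \eqref{eq:decay} gives
\[
\|e^{i\theta}\bmu\|_{L^\infty}\lesssim\eps t^{-1+\delta}+\eps^2t^\delta\le\eps^{1-10\delta}t^{-\frac12-4\delta}\bigl(1+(\eps^2t)^{\frac12+5\delta}\bigr)\le2\eps^{1-10\delta}t^{-\frac12-4\delta},
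\]
where we used $\delta\le\frac1{10}$.
\end{proof}

\end{document}
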